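\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bD}{{\mathbf{D}}}
\newcommand{\cA}{{\mathscr{A}}}
\newcommand{\cB}{{\mathscr{B}}}
\newcommand{\cC}{{\mathscr{C}}}
\newcommand{\cE}{{\mathscr{E}}}
\newcommand{\cG}{{\mathscr{G}}}
\newcommand{\cK}{{\mathscr{K}}}
\newcommand{\cL}{{\mathscr{L}}}
\newcommand{\cM}{{\mathscr{M}}}
\newcommand{\cN}{{\mathscr{N}}}
\newcommand{\cO}{{\mathscr{O}}}
\newcommand{\cP}{{\mathscr{P}}}
\newcommand{\cQ}{{\mathscr{Q}}}
\newcommand{\cT}{{\mathscr{T}}}
\newcommand{\cV}{{\mathscr{V}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\pr}{{\mathrm{pr}}}
\newcommand{\pt}{{\mathrm{pt}}}

\DeclareMathOperator{\RHom}{\mathrm{RHom}}
\DeclareMathOperator{\Cone}{\mathrm{Cone}}
\DeclareMathOperator{\CH}{\mathrm{CH}}
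\DeclareMathOperator{\KGr}{\mathrm{K_0}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Generically full exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We call an exceptional collection generically full if it generates the structure sheaf of a general point.
We prove that a smooth projective complex variety is stably birational to a variety with such a collection if and only if it has a decomposition of the diagonal in K-theory.
As a consequence, we construct a variety that is not rationally connected and has an exceptional collection whose orthogonal is a phantom supported on a divisor.
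\end{abstract}

\maketitle

\section{Introduction}

A recent paper of Xun Lin, Nantao Zhang, and Shizhuo Zhang~\cite{LZZ} disproves Orlov's conjecture that a variety with a full exceptional collection is rational.
Its examples are unirational, and its authors conjecture that a full exceptional collection still forces rational connectedness~\cite[Conjecture~1.10]{LZZ}.
This reopens the question of what exceptional collections know about the birational type of a variety.
In this paper we answer it, up to stable birational equivalence and in all dimensions, for collections that are full on a dense open subset.

For surfaces the numerical side of the question was worked out by Perling~\cite{Pe}, Vial~\cite{Vi}, and Kuznetsov~\cite{K}.
The approach of~\cite{K} is built around the class of a point in the numerical Grothendieck group, and that paper asks for analogues in higher dimension.
Numerical data alone cannot detect the birational type, since the Barlow surface, which is of general type, has an exceptional collection of maximal length~\cite{BBKS}.
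So we replace the class of a point by the point itself, and call an exceptional collection \emph{generically full} if it generates the structure sheaves of all points of a dense open subset (Definition~\ref{def:generically-full}).
Unlike fullness, this property is preserved by pullback along birational morphisms.
It is also the property that Lin and Zhang test in~\cite{LZ2}: they show that on a surface with nef canonical class no exceptional collection of line bundles generates a general point.

Our main result, Theorem~\ref{theorem:criterion}, says that a variety $X$ is stably birational to a variety with a generically full exceptional collection if and only if
\begin{equation*}
[\cO_\eta] = [\cO_x] \qquad\text{in $\KGr(X_{\CC(X)})$},
\end{equation*}
where $\eta$ is the generic point and $x$ is a closed point of $X$.
This is the K-theoretic form of the decomposition of the diagonal of Bloch and Srinivas~\cite{BS}.
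It holds whenever $\CH_0(X)$ is universally trivial, so the theorem applies to all retract rational varieties and also to some varieties of general type.
A more precise version, which keeps track of the open subset, is Theorem~\ref{theorem:criterion-open}.

In particular, generic fullness does not imply rational connectedness.
In Theorem~\ref{theorem:barlow} we go further and construct a variety $Y$ that maps onto the Barlow surface and has a generically full exceptional collection whose classes form a basis of $\KGr(Y)$.
The orthogonal to this collection is a phantom supported on a divisor.
This phantom is not zero, so we do not disprove the conjecture of~\cite{LZZ}.
What we show is that rational connectedness cannot be deduced from fullness near a general point, even together with the vanishing of the Grothendieck group and the Hochschild homology of the orthogonal.

The necessity of the criterion is easy, and the proof of sufficiency has two steps.
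First, we glue exceptional objects to $\bD(X)$ so that a general point falls into the span of an exceptional collection, and realize the result on a tower of projective bundles $Z \to X$ (Theorem~\ref{theorem:tower}).
The collection obtained in this way generates a general \emph{fiber} of $Z \to X$, but there is no reason for it to generate a point.
Second, we construct a blowup of~$X \times \PP^N$ on which the $N + 1$ components $\bD(X) \boxtimes \cO(i)$ are enlarged, all at once, to semiorthogonal copies of $\bD(Z)$ (Theorem~\ref{theorem:blowup}).
The $N + 1$ copies of the collection together do generate a general point.

The first step has well-known predecessors.
Efimov~\cite{E} proved that a smooth and proper category embeds into a category with a full exceptional collection if the class of its diagonal is a sum of external products, and Orlov~\cite{Or3} showed how to realize gluings of categories by projective bundles.
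We follow Efimov in using Thomason's theorem on dense subcategories, and Subsection~\ref{subsection:towers} is a variant of Orlov's construction.
The new ingredients are the explicit gluing of Proposition~\ref{proposition:key}, which needs a decomposition of the diagonal only over an open subset, and the second step.

Here is the plan.
Section~\ref{section:generic} introduces generically full collections and split diagonals and proves the necessity of the criterion.
Sections~\ref{section:gluing} and~\ref{section:blowup} carry out the two steps described above.
In Section~\ref{section:criterion} we combine them and deduce the main results.

\section{Generically full collections and split diagonals}\label{section:generic}

We work over $\CC$.
A variety is smooth, projective, and connected, and $\bD(X)$ is the bounded derived category of coherent sheaves on $X$.
All functors are derived.
In a semiorthogonal decomposition $\langle \cA, \cB \rangle$ we have $\RHom(\cB,\cA) = 0$.

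\subsection{Definition and first properties}

The {\sf span} of an exceptional collection is the triangulated subcategory it generates. It is admissible.

\begin{definition}\label{def:generically-full}
Let $V \subset Y$ be an open subset of a variety.
An exceptional collection in~$\bD(Y)$ is {\sf full over $V$} if its span contains $\cO_y$ for every closed point $y \in V$.
It is {\sf generically full} if it is full over some nonempty open subset.
\end{definition}

\begin{lemma}\label{lemma:support}
For an exceptional collection with span $\cE \subset \bD(Y)$ the following are equivalent:
\begin{enumerate}
\item the collection is full over $V$;
\item every object of $\cE^\perp$ is supported in $Y \setminus V$;
\item $\cE$ contains every object whose support lies in $V$.
\end{enumerate}
In particular, a collection is full if and only if it is full over $Y$.
\end{lemma}
\begin{proof}
If $\RHom(\cO_y,F) = 0$ then $y$ is not in the support of $F$, so (1) implies (2).
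Objects with disjoint supports are orthogonal and $\cE = {}^\perp(\cE^\perp)$, so (2) implies (3).
Clearly, (3) implies (1).
\end{proof}

\begin{example}
The pullback of a generically full collection along a birational morphism is generically full.
Thus the blowup of $\PP^3$ in a curve of positive genus has a generically full exceptional collection, although it has no full one.
\end{example}

\subsection{Split diagonals}

Let $\Delta \subset X \times X$ be the diagonal.

\begin{definition}\label{def:split}
The diagonal of $X$ {\sf splits over} an open subset $U \subset X$ if there are objects $F_i,G_i \in \bD(X)$ such that the class $[\cO_\Delta] - \sum [F_i \boxtimes G_i]$ restricts to zero in $\KGr(U \times X)$.
It is {\sf generically split} if it splits over some nonempty open subset.
\end{definition}

Put $K = \CC(X)$. We regard the generic point $\eta$ and every closed point $x \in X$ as $K$-points of $X_K$.

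\begin{lemma}\label{lemma:split}
Let $X$ be a variety of dimension $d \ge 1$.
\begin{enumerate}
\item
The diagonal of $X$ is generically split if and only if $[\cO_\eta]$ lies in the image of the map $\KGr(X) \to \KGr(X_K)$.
In this case $[\cO_\eta] = [\cO_x]$ for some closed point $x \in X$.
\item
If $\eta = x$ in $\CH_0(X_K)$, for instance if $\CH_0(X)$ is universally trivial, then the diagonal is generically split.
\item
If the diagonal is generically split, then $(d-1)!\,(\eta - x) = 0$ in $\CH_0(X_K)$ for some closed point $x$, and $H^i(X,\cO_X) = 0$ for all $i > 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\KGr(X_K)$ is the colimit of the groups $\KGr(U \times X)$.
The image of $[\cO_\Delta]$ in it is $[\cO_\eta]$, and the image of $[F \boxtimes G]$ is $\mathrm{rk}(F)[G_K]$.
This gives the equivalence in (1).
If its conditions hold, then $[\cO_\Delta] = \pr_2^*(v)$ on some $U \times X$ with $v \in \KGr(X)$, and restricting to $\{x\} \times X$ with $x \in U$ we get $v = [\cO_x]$.

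For (2) apply the natural homomorphism $\CH_0(X_K) \to \KGr(X_K)$.

For any $K$-point $z$ we have $\mathrm{c}_d(\cO_z) = (-1)^{d-1}(d-1)!\,z$ by~\cite[Example~15.3.1]{F}, so the first claim of (3) follows from (1).
It means that a nonzero multiple of the cycle $\Delta - X \times \{x\}$ is rationally equivalent to a cycle that does not dominate the first factor.
By~\cite{BS} this implies $H^0(X,\Omega^i_X) = 0$ for $i > 0$, and we conclude by Hodge symmetry.
\end{proof}

\begin{lemma}\label{lemma:birational}
If $X'$ is birational to $X \times \PP^n$ and the diagonal of $X'$ is generically split, then so is the diagonal of $X$.
\end{lemma}
\begin{proof}
Put $K' = \CC(X') = K(t_1,\dots,t_n)$.
The structure sheaf of the closure of the graph of the rational map $X' \dashrightarrow X$ defines compatible homomorphisms $\KGr(X') \to \KGr(X)$ and $\KGr(X'_{K'}) \to \KGr(X_{K'})$.
The second one takes the class of the generic point of $X'$ to $[\cO_\eta]$.
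Hence there is $v \in \KGr(X)$ such that the class $[\cO_\eta] - v_K \in \KGr(X_K)$ vanishes over $K'$.
It then vanishes on the product of $X_K$ with a nonempty open subset of $\mathbb{A}^n_K$.
Restricting to a $K$-point of this subset, we obtain $[\cO_\eta] = v_K$.
\end{proof}

\subsection{Cellular kernels}

For $\cK \in \bD(X \times X)$ let $\Phi_\cK(F) = \pr_{2*}(\pr_1^*F \otimes \cK)$.
We call $\cK$ {\sf cellular} if it can be obtained from external products $F \boxtimes G$ by finitely many shifts and cones.
Passing to direct summands is not allowed.

\begin{lemma}\label{lemma:cellular}
The diagonal of $X$ splits over $U$ if and only if there is a cellular kernel $\cK$ and a morphism $\cK \to \cO_\Delta$ which is an isomorphism over $U \times X$.
\end{lemma}
\begin{proof}
The ``if'' part is clear.
Conversely, assume that the diagonal splits over $U$.
By the localization sequence there is an object $\cM$ supported in $(X \setminus U) \times X$ such that the class of $\cK := \cO_\Delta \oplus \cM$ in $\KGr(X \times X)$ is a sum of classes of external products.

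The powers of a very ample line bundle generate the derived category up to direct summands~\cite{Or2}, and on $X \times X$ we can choose this line bundle to be an external product.
So cellular kernels form a dense triangulated subcategory of $\bD(X \times X)$.
By Thomason's theorem~\cite[Theorem~2.1]{Th}, an object belongs to a dense triangulated subcategory as soon as its class comes from the Grothendieck group of that subcategory.
Hence $\cK$ is cellular, and the projection $\cK \to \cO_\Delta$ is the required morphism.
\end{proof}

\begin{proposition}\label{proposition:necessity}
Let $g \colon Y \to X$ be a morphism of varieties with $g_*\cO_Y \cong \cO_X$ and let $U \subset X$ be open.
If the span of an exceptional collection in $\bD(Y)$ contains $g^*\cO_x$ for all closed points $x \in U$, then the diagonal of $X$ splits over $U$.
In particular, a variety with a generically full exceptional collection has generically split diagonal.
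\end{proposition}
\begin{proof}
Let $E_1,\dots,E_n$ be the collection.
The left mutation $\mathbb{L}_{E_i}$ is given by the kernel $\Cone(E_i^\vee \boxtimes E_i \to \cO_{\Delta_Y})$.
Let $\cM$ be the convolution of these kernels that gives the functor $\mathbb{L}_{E_1} \circ \dots \circ \mathbb{L}_{E_n}$. This functor kills the span of the collection.
The convolution of an external product with any kernel is an external product, so there is a triangle $\cK \to \cO_{\Delta_Y} \to \cM$ with cellular $\cK$.
Pushing it forward along $g \times g$ we get a triangle
\begin{equation*}
\cK' \to \cO_\Delta \to \cM'
\end{equation*}
with cellular $\cK'$ and with $\Phi_{\cM'} \cong g_* \circ \Phi_\cM \circ g^*$.
For $x \in U$ the restriction of $\cM'$ to $\{x\} \times X$ is $\Phi_{\cM'}(\cO_x) = 0$.
Hence $\cM'$ vanishes on $U \times X$, and Lemma~\ref{lemma:cellular} applies.
For the last claim take $g = \id$.
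\end{proof}

\section{Gluing exceptional objects}\label{section:gluing}

A {\sf tower} is a composition of projectivizations of vector bundles.
The goal of this section is a converse to Proposition~\ref{proposition:necessity}.

\begin{theorem}\label{theorem:tower}
Assume the diagonal of $X$ splits over a nonempty open subset $U$.
Then there is a tower $f \colon Z \to X$ and an exceptional collection in $\bD(Z)$ whose span contains $f^*S$ for every $S \in \bD(X)$ supported in $U$.
\end{theorem}

We first solve the problem in an abstract category (Corollary~\ref{corollary:cylinder}) and then embed this category into the derived category of a tower (Proposition~\ref{proposition:realization}).

\subsection{Directed categories}

In this section categories, functors, and their morphisms are enhanced: we work with $\CC$-linear stable $\infty$-categories or, equivalently, with pretriangulated DG categories and quasi-functors.
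So we can form cones and fiber products of functors, and fiber products are understood in the homotopy sense.
We use the standard facts that a functor from a saturated (smooth and proper) category to a proper one has both adjoints, and that a proper category with a semiorthogonal decomposition into saturated components is saturated, see~\cite{BK,Or3}.
We call a category {\sf directed} if it is proper and has a full exceptional collection.
Such a category is saturated.

Let $\varphi \colon \cA \to \cT$ and $\psi \colon \cB \to \cT$ be functors between proper categories.
We denote by $(\varphi \downarrow \psi)$ the category of triples $(a,b,u)$ with $a \in \cA$, $b \in \cB$, and $u \colon \varphi a \to \psi b$.
Its morphisms are given by
\begin{equation}\label{eq:comma}
\RHom((a,b,u),(a',b',u')) = \RHom(a,a') \times_{\RHom(\varphi a,\psi b')} \RHom(b,b').
\end{equation}
This is a gluing of $\cA$ and $\cB$ in the sense of~\cite{KL,Or3}.
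It is proper, and the objects $(a,0,0)$ and $(0,b,0)$ form a semiorthogonal decomposition $\langle \cA, \cB \rangle$.
In particular, it is directed if $\cA$ and $\cB$ are.

\begin{lemma}\label{lemma:factorization}
If $\cK \in \bD(X \times X)$ is cellular, there is a directed category $\cG$ and functors $\sigma \colon \bD(X) \to \cG$ and $\tau \colon \cG \to \bD(X)$ such that $\Phi_\cK \cong \tau\sigma$.
\end{lemma}
\begin{proof}
For $\cK = F \boxtimes G$ take $\cG = \bD(\pt)$, $\sigma = H^\bullet(X, F \otimes -)$, and $\tau = - \otimes G$.
The claim is stable under shifts.
If $\cK = \Cone(\cK_1 \to \cK_2)$ and $\Phi_{\cK_i} \cong \tau_i\sigma_i$, then $\Phi_\cK$ is the cone of a morphism $w \colon \tau_1\sigma_1 \to \tau_2\sigma_2$.
In this case we take
\begin{equation*}
\cG = (\tau_1 \downarrow \tau_2),
\qquad
\sigma(F) = (\sigma_1F,\sigma_2F,w_F),
\qquad
\tau(g_1,g_2,u) = \Cone(u).
\qedhere
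\end{equation*}
\end{proof}

\subsection{From retractions to embeddings}

By Lemmas~\ref{lemma:cellular} and~\ref{lemma:factorization}, if the diagonal splits over $U$, there is a functor from $\bD(X)$ to a directed category that has a left inverse on objects supported in $U$.
The next proposition replaces it by a functor that preserves all morphisms out of these objects.

\begin{proposition}\label{proposition:key}
Let $\cA$ be a saturated and $\cG$ a directed category, let $\sigma \colon \cA \to \cG$ and $\tau \colon \cG \to \cA$ be functors, and let $\varepsilon \colon \tau\sigma \to \id_\cA$ be a morphism.
There is a directed category $\cE$ and a functor $\Psi \colon \cA \to \cE$ such that the map
\begin{equation*}
\RHom(s,a) \to \RHom(\Psi s,\Psi a)
\end{equation*}
is an isomorphism for all $a \in \cA$ and all $s \in \cA$ for which $\varepsilon_s$ is an isomorphism.
\end{proposition}
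\begin{proof}
Let $\alpha \colon \cG \to \cA$ be the left adjoint of $\sigma$, with counit $c \colon \alpha\sigma \to \id_\cA$.
Let $\theta \colon \tau \to \tau\sigma\alpha \to \alpha$ be the composition of the morphisms induced by the unit and by $\varepsilon$.
By the triangle identity we have
\begin{equation}\label{eq:theta}
c \circ \theta\sigma = \varepsilon.
\end{equation}
Define a functor $\beta \colon \cG \to \cA$ by the triangle
\begin{equation*}
\tau \xrightarrow{\ \theta\ } \alpha \xrightarrow{\ v\ } \beta,
\end{equation*}
and let $\rho \colon \cA \to \cG$ be the right adjoint of $\beta$.
Consider the endofunctor
\begin{equation*}
\Gamma := \rho\alpha \times_{\rho\beta} \id_\cG
\end{equation*}
of $\cG$, where the fiber product is taken with respect to $\rho v$ and the unit.
Let $\delta \colon \Gamma \to \rho\alpha$ and $\gamma \colon \Gamma \to \id_\cG$ be the projections, and let $\delta' \colon \beta\Gamma \to \alpha$ be adjoint to $\delta$.
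Passing to adjoint morphisms in the square that defines $\Gamma$, we get
\begin{equation}\label{eq:delta}
v \circ \delta' = \beta\gamma.
\end{equation}
Now set
\begin{equation*}
\cE := (\Gamma \downarrow \id_\cG),
\qquad
\Psi(a) := (\sigma a, \rho a, u_a),
\qquad
u_a \colon \Gamma\sigma a \xrightarrow{\ \delta\ } \rho\alpha\sigma a \xrightarrow{\ \rho c_a\ } \rho a.
\end{equation*}
The category $\cE$ is directed.

Let $s$ be such that $\varepsilon_s$ is an isomorphism, and put $y = \sigma s$.
By~\eqref{eq:comma} we have
\begin{equation*}
\RHom(\Psi s,\Psi a) = \RHom(y,\sigma a) \times_{\RHom(\Gamma y,\rho a)} \RHom(\rho s,\rho a).
\end{equation*}
So, by the two adjunctions, we have to show that the square
\begin{equation}\label{eq:square}
\begin{CD}
\RHom(s,a) @>{c_s^*}>> \RHom(\alpha y,a) \\
@VVV @VV{(\delta'_y)^*}V \\
\RHom(\beta\rho s,a) @>{(\beta u_s)^*}>> \RHom(\beta\Gamma y,a)
\end{CD}
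\end{equation}
is cartesian. Here the left arrow is induced by the counit $\beta\rho s \to s$.

By~\eqref{eq:theta} the composition $\tau y \to \alpha y \to s$ is an isomorphism.
Hence the triangle $\tau y \to \alpha y \to \beta y$ splits, and we have an isomorphism
\begin{equation*}
(c_s,v_y) \colon \alpha y \xrightarrow{\ \sim\ } s \oplus \beta y.
\end{equation*}
Therefore $\Gamma y = (\rho s \oplus \rho\beta y) \times_{\rho\beta y} y$, where the first factor maps to $\rho\beta y$ by the projection.
This gives an isomorphism
\begin{equation*}
(u_s,\gamma_y) \colon \Gamma y \xrightarrow{\ \sim\ } \rho s \oplus y.
\end{equation*}
It follows that both horizontal arrows in~\eqref{eq:square} are embeddings of direct summands.
In both cases the complementary summand is $\RHom(\beta y,a)$, embedded by $v_y^*$ in the top row and by $(\beta\gamma_y)^*$ in the bottom row.
By~\eqref{eq:delta} the right vertical arrow takes the first of these embeddings to the second.
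So it induces an isomorphism of the cones of the horizontal arrows, and the square is cartesian.
\end{proof}

\begin{remark}
If $\varepsilon$ is an isomorphism, then $\Psi$ is fully faithful.
For $\cA = \bD(X)$ and $U = X$ we thus recover the theorem of Efimov~\cite{E} quoted in the Introduction.
\end{remark}

In general $\Psi$ is not an embedding, so we pass to its mapping cylinder.

\begin{corollary}\label{corollary:cylinder}
Assume the diagonal of $X$ splits over $U$.
There is a proper category
\begin{equation*}
\cC = \langle \bD(X), G_1, \dots, G_n \rangle,
\end{equation*}
where $G_1,\dots,G_n$ is an exceptional collection, and a directed full subcategory $\cE \subset \cC$ that contains every object of the component $\bD(X)$ supported in $U$.
Moreover, $\cE^\perp$ is equivalent to $\bD(X)$.
\end{corollary}
\begin{proof}
Take $\cK \to \cO_\Delta$ as in Lemma~\ref{lemma:cellular}.
The induced morphism $\varepsilon \colon \Phi_\cK \to \id$ is an isomorphism on every object $S$ supported in $U$.
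Lemma~\ref{lemma:factorization} and Proposition~\ref{proposition:key} provide a functor $\Psi \colon \bD(X) \to \cE$.
Let $\Psi^*$ be its left adjoint.
By the Yoneda lemma, the conclusion of the proposition means that the counit $\Psi^*\Psi S \to S$ is an isomorphism for all such $S$.

Let $\cC := (\id_\cE \downarrow \Psi)$ be the category of triples $(e,F,u \colon e \to \Psi F)$.
Define functors $\iota \colon \bD(X) \to \cC$ and $\kappa \colon \cE \to \cC$ by
\begin{equation*}
\iota(F) = (\Psi F,F,\id),
\qquad
\kappa(e) = (e,\Psi^*e,\mathrm{unit}).
\end{equation*}
By~\eqref{eq:comma} we have
\begin{equation*}
\RHom((e,F,u),\iota F') = \RHom(F,F'),
\qquad
\RHom(\kappa e',(e,F,u)) = \RHom(e',e).
\end{equation*}
Hence $\iota$ and $\kappa$ are fully faithful.
The left orthogonal to the image of $\iota$ consists of the objects $(e,0,0)$, so it is generated by an exceptional collection $G_1,\dots,G_n$.
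The right orthogonal to the image of $\kappa$ consists of the objects $(0,F,0)$, so it is equivalent to $\bD(X)$.
Finally, for $S$ supported in $U$ the counit gives an isomorphism $\kappa(\Psi S) \cong \iota(S)$.
It remains to identify $\bD(X)$ and $\cE$ with their images under $\iota$ and $\kappa$.
\end{proof}

\subsection{Towers of projective bundles}\label{subsection:towers}

We now realize $\cC$ geometrically by the method of~\cite{Or3}.
We give the details, because we need the embedding to be the pullback on $\bD(X)$, and later we will need to know its orthogonal.

\begin{lemma}\label{lemma:line-bundle}
Let $Z'$ be a variety and $M \in \bD(Z')$.
There is a vector bundle $\cV$ of rank at least~$2$ on some product $Z'' = Z' \times (\PP^1)^l$ such that on $Z = \mathrm{Proj}(\mathrm{Sym}\,\cV)$ the line bundle $\cL = \cO(1)$ satisfies
\begin{equation*}
p_*\cL \cong M[r]
\qquad\text{and}\qquad
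p_*\cL^{-1} = 0
\end{equation*}
for some $r \in \ZZ$, where $p \colon Z \to Z'$ is the projection.
\end{lemma}
\begin{proof}
Represent a shift $M[r]$ by a complex of vector bundles $V^0 \to \dots \to V^k$.
If $k \ge 1$, pull this complex back to $Z' \times \PP^1$ and add in degree $k - 1$ the summand $V^k \boxtimes \cO(-1)^{\oplus 2}$, mapping to the last term via the surjection $\cO(-1)^{\oplus 2} \to \cO$.
The new complex still has pushforward $M[r]$.
Its last differential is surjective, so it is quasi-isomorphic to a complex of vector bundles in degrees $0,\dots,k-1$.

After $k$ such steps we get a vector bundle on $Z' \times (\PP^1)^k$ with pushforward $M[r]$.
We multiply by one more $\PP^1$ and add the summand $\cO(-1)^{\oplus 2}$ to get a bundle $\cV$ of rank at least $2$ with the same pushforward.
The pushforwards of $\cL$ and $\cL^{-1}$ to $Z''$ are $\cV$ and $0$, and the lemma follows.
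\end{proof}

\begin{proposition}\label{proposition:realization}
Assume $H^i(X,\cO_X) = 0$ for $i > 0$.
Let $\cC = \langle \bD(X), G_1, \dots, G_n \rangle$ be a proper category, where $G_1,\dots,G_n$ is an exceptional collection.
Then there is a tower $f \colon Z \to X$ and a fully faithful functor $\cC \to \bD(Z)$ whose restriction to $\bD(X)$ is isomorphic to $f^*$.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n = 0$ being trivial.
Assume $\cC' = \langle \bD(X), G_1, \dots, G_{n-1} \rangle$ is already embedded into $\bD(Z')$ for a tower $Z' \to X$.
Since $\cC'$ is saturated, the functor $\RHom(-,G_n)$ on $\cC'$ is represented by an object $M \in \cC'$.
Apply Lemma~\ref{lemma:line-bundle} to $M$.

The line bundle $\cL$ is exceptional because $H^\bullet(Z,\cO_Z) = H^\bullet(X,\cO_X) = \CC$.
The functor $p^*$ is fully faithful, and functorially in $F \in \cC'$ we have
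\begin{equation*}
\RHom(\cL,p^*F) = 0,
\qquad
\RHom(p^*F,\cL[-r]) \cong \RHom(F,M) \cong \RHom(F,G_n).
\end{equation*}
Thus $\langle p^*\cC', \cL[-r] \rangle$ and $\cC = \langle \cC', G_n \rangle$ have the same components and the same gluing bimodule.
An enhanced category with a semiorthogonal decomposition is equivalent to the gluing of its components along this bimodule~\cite[Section~4]{KL}.
So $p^*$ extends to an equivalence $\cC \cong \langle p^*\cC', \cL \rangle \subset \bD(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:tower}]
By Lemma~\ref{lemma:split}(3) we can apply Proposition~\ref{proposition:realization} to the category $\cC$ of Corollary~\ref{corollary:cylinder}.
The image in $\bD(Z)$ of a full exceptional collection of $\cE$ is the required collection.
\end{proof}

\section{From fibers to points}\label{section:blowup}

In this section we prove the following result, which involves no assumption on the diagonal.

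\begin{theorem}\label{theorem:blowup}
Let $f \colon Z \to X$ be a morphism of varieties with $f_*\cO_Z \cong \cO_X$.
There is an integer~$N$, a composition $\pi \colon Y \to X \times \PP^N$ of two blowups with smooth centers, and fully faithful functors $\Theta_0,\dots,\Theta_N \colon \bD(Z) \to \bD(Y)$ such that
\begin{equation*}
\Theta_i(f^*F) \cong \pi^*(F \boxtimes \cO(i))
\qquad\text{for all $F \in \bD(X)$},
\end{equation*}
and the sequence of subcategories $\Theta_0(\bD(Z)), \dots, \Theta_N(\bD(Z))$ is semiorthogonal.
\end{theorem}

The idea is to attach to each component $\bD(X) \boxtimes \cO(i)$ the missing part of $\bD(Z)$, placing it on an exceptional divisor.
This part has to be orthogonal to all the components lying on one side of the $i$-th one.
We always choose the shorter side.
Then it is enough to put the divisor over a linear subspace of dimension less than $N/2$, and such subspaces can be chosen pairwise disjoint.

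\subsection{The construction}

Choose a closed embedding $Z \subset \PP^m$ with $m > \dim Z$ and put $N = 2m + 1$.
In $\PP^N = \PP(\CC^2 \otimes \CC^{m+1})$ consider the pairwise disjoint linear subspaces
\begin{equation*}
\Pi_i = \PP(\ell_i \otimes \CC^{m+1}) \cong \PP^m,
\qquad 0 \le i \le N,
\end{equation*}
where $\ell_0,\dots,\ell_N \subset \CC^2$ are distinct lines.
Let $Y_1$ be the blowup of $X \times \PP^N$ in the union of the subvarieties $X \times \Pi_i$.
The normal bundle of $\Pi_i$ is $\cO(1)^{\oplus (m+1)}$, so the exceptional divisors are isomorphic to $X \times \Pi_i \times \PP^m$.
We embed
\begin{equation*}
W_i := Z \times \Pi_i \hookrightarrow X \times \Pi_i \times \PP^m \subset Y_1,
\qquad
(z,t) \mapsto (f(z),t,z).
\end{equation*}
The subvarieties $W_i$ are smooth, pairwise disjoint, and of codimension at least $2$.
Let $Y$ be the blowup of $Y_1$ in their union and $\pi \colon Y \to X \times \PP^N$ the resulting morphism.
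Denote by $j_i \colon D_i \to Y$ the exceptional divisor over $W_i$ and by $q_i \colon D_i \to W_i$ the projection.

For $0 \le i \le N$ define functors $A_i \colon \bD(X) \to \bD(Y)$ and $R_i, L_i \colon \bD(Z) \to \bD(Y)$ by
\begin{equation*}
A_i(F) = \pi^*(F \boxtimes \cO(i)),
\qquad
R_i(G) = j_{i*}q_i^*(G \boxtimes \cO_{\Pi_i}(i)),
\qquad
L_i(G) = R_i(G) \otimes \cO_Y(D_i)[-1].
\end{equation*}
All of them are fully faithful by the projective bundle and blowup formulas~\cite{Or1}.

\begin{lemma}\label{lemma:homs}
For all $0 \le i,k \le N$ there are functorial isomorphisms
\begin{align*}
\RHom(A_kF,R_iG) &\cong \RHom(f^*F,G) \otimes H^\bullet(\PP^m,\cO(i-k)), & \RHom(R_iG,A_kF) &= 0,\\
\RHom(L_iG,A_kF) &\cong \RHom(G,f^*F) \otimes H^\bullet(\PP^m,\cO(k-i)), & \RHom(A_kF,L_iG) &= 0.
\end{align*}
\end{lemma}
\begin{proof}
We have $j_i^*A_kF \cong q_i^*(f^*F \boxtimes \cO_{\Pi_i}(k))$, and the right adjoint of $j_{i*}$ is $j_i^*(-) \otimes \cO_{D_i}(D_i)[-1]$.
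The morphism $q_i$ is a projective bundle of positive relative dimension, and $\cO_{D_i}(D_i)$ has degree $-1$ on its fibers.
Hence $q_{i*}\cO_{D_i} \cong \cO_{W_i}$ and $q_{i*}\cO_{D_i}(D_i) = 0$.
By adjunction and the K\"unneth formula, the first of these equalities gives the left column and the second gives the right column.
\end{proof}

\subsection{Semiorthogonal copies of $\bD(Z)$}

The functor $f^*$ is fully faithful, so we have decompositions
\begin{equation*}
\bD(Z) = \langle \cN^-, f^*\bD(X) \rangle = \langle f^*\bD(X), \cN^+ \rangle.
\end{equation*}
Define subcategories of $\bD(Y)$ by
\begin{equation}\label{eq:ti}
\cT_i =
\begin{cases}
\langle L_i(\cN^-), A_i(\bD(X)) \rangle, & \text{if $0 \le i \le m$,}\\
\langle A_i(\bD(X)), R_i(\cN^+) \rangle, & \text{if $m + 1 \le i \le N$.}
\end{cases}
\end{equation}
In both cases the two components are semiorthogonal by the right column of Lemma~\ref{lemma:homs}.

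\begin{lemma}\label{lemma:equivalence}
For each $i$ there is an equivalence $\cT_i \cong \bD(Z)$ that takes $A_iF$ to $f^*F$.
\end{lemma}
\begin{proof}
Assume $i > m$ and let $R_i^*$ be the left adjoint of $R_i$.
Then $R_i^*R_i \cong \id$, and $R_i^*A_i \cong f^*$ by Lemma~\ref{lemma:homs} with $k = i$.
We check that $R_i^*$ is fully faithful on $\cT_i$. It is enough to consider pairs of objects from the two components.

If the target is $R_iG$, the claim holds by adjunction.
For a pair $(A_iF,A_iF')$ it holds because $A_i$ and $f^*$ are fully faithful.
For a pair $(R_iG,A_iF)$ with $G \in \cN^+$, both $\RHom(R_iG,A_iF)$ and $\RHom(G,f^*F)$ vanish.
So $R_i^*$ is fully faithful on $\cT_i$.
Its image contains $f^*\bD(X)$ and $\cN^+$, hence equals $\bD(Z)$.

For $i \le m$ we use the right adjoint $L_i^!$ of $L_i$, which satisfies $L_i^!L_i \cong \id$ and $L_i^!A_i \cong f^*$.
Now adjunction takes care of the pairs with source $L_iG$, and for $G \in \cN^-$ both $\RHom(A_iF,L_iG)$ and $\RHom(f^*F,G)$ vanish.
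The rest of the argument is the same.
\end{proof}

\begin{lemma}\label{lemma:semiorthogonal}
If $k > i$ then $\RHom(\cT_k,\cT_i) = 0$.
\end{lemma}
\begin{proof}
We have $\RHom(A_kF,A_iF') = 0$ because $H^\bullet(\PP^N,\cO(i-k)) = 0$.
The components supported on $D_k$ and $D_i$ are orthogonal because these divisors are disjoint.
The spaces $\RHom(A_kF,L_iG)$ and $\RHom(R_kG,A_iF)$ vanish by the right column of Lemma~\ref{lemma:homs}.

What is left is $\RHom(A_kF,R_iG)$ for $m + 1 \le i < k \le 2m + 1$ and $\RHom(L_kG,A_iF)$ for $0 \le i < k \le m$.
By the left column of Lemma~\ref{lemma:homs} both contain the tensor factor $H^\bullet(\PP^m,\cO(i-k))$.
In both cases $1 \le k - i \le m$, so this factor is zero.
\end{proof}

Taking for $\Theta_i$ the inverse of the equivalence of Lemma~\ref{lemma:equivalence}, we obtain Theorem~\ref{theorem:blowup}.

\section{Existence of generically full collections}\label{section:criterion}

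\subsection{The criterion}

We start with the version for a given open subset.

\begin{theorem}\label{theorem:criterion-open}
Let $X$ be a variety and $U \subset X$ a nonempty open subset. The following are equivalent:
\begin{enumerate}
\item the diagonal of $X$ splits over $U$;
\item there is an integer $N$, a birational morphism of varieties $\pi \colon Y \to X \times \PP^N$, and an exceptional collection in $\bD(Y)$ whose span contains $\pi^*F$ for every $F \in \bD(X \times \PP^N)$ supported in $U \times \PP^N$.
\end{enumerate}
A collection as in~\textup{(2)} is generically full.
\end{theorem}
\begin{proof}
Condition (2) implies (1) by Proposition~\ref{proposition:necessity}, applied to the projection $Y \to X$.

Assume (1).
Let $f \colon Z \to X$ be as in Theorem~\ref{theorem:tower} and let $\cE \subset \bD(Z)$ be the span of the collection constructed there.
Apply Theorem~\ref{theorem:blowup} to $f$.
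The subcategory
\begin{equation}\label{eq:ey}
\cE_Y := \langle \Theta_0(\cE), \dots, \Theta_N(\cE) \rangle \subset \bD(Y)
\end{equation}
is the span of an exceptional collection.
It contains the objects $\Theta_i(f^*S) \cong \pi^*(S \boxtimes \cO(i))$ for all $0 \le i \le N$ and all $S$ supported in $U$.

Now let $F$ be supported in $U \times \PP^N$.
By the projective bundle formula, $F$ is an iterated extension of objects $S_i \boxtimes \cO(i)$ with $0 \le i \le N$.
The formation of the $S_i$ commutes with restriction to open subsets of $X$, so they are supported in $U$.
Hence $\pi^*F \in \cE_Y$, which proves (2).

For the last claim take $F$ to be the structure sheaf of a point of $U \times \PP^N$ near which $\pi$ is an isomorphism.
\end{proof}

\begin{remark}
For $U = X$ condition (1) holds if the integral K-motive of $X$ is a sum of unit motives, and in particular if its integral Chow motive is of Lefschetz type~\cite{GO}.
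In this case we get a category with a full exceptional collection lying between the derived categories of two birational varieties:
$\pi^*\bD(X \times \PP^N) \subset \cE_Y \subset \bD(Y)$.
\end{remark}

\begin{theorem}\label{theorem:criterion}
A variety $X$ is stably birational to a variety with a generically full exceptional collection if and only if its diagonal is generically split, that is, if and only if
$[\cO_\eta] = [\cO_x]$ in $\KGr(X_{\CC(X)})$ for some closed point $x \in X$.
\end{theorem}
\begin{proof}
The last two conditions are equivalent by Lemma~\ref{lemma:split}(1), and they are sufficient by Theorem~\ref{theorem:criterion-open}.
Conversely, assume $Y$ has a generically full collection and $Y \times \PP^a$ is birational to $X \times \PP^b$.
The external product of this collection with $\cO,\dots,\cO(a)$ is generically full on $Y \times \PP^a$.
We conclude by Proposition~\ref{proposition:necessity} and Lemma~\ref{lemma:birational}.
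\end{proof}

Combining the theorem with parts (2) and (3) of Lemma~\ref{lemma:split}, we get

\begin{corollary}\label{corollary:chow}
If $\CH_0(X)$ is universally trivial, then $X$ is stably birational to a variety with a generically full exceptional collection.
If $X$ is a surface, the converse is also true.
\end{corollary}

\begin{example}\label{example:chow}
The corollary applies to all retract rational varieties~\cite{CP} and to the special cubic threefolds and fourfolds with universally trivial $\CH_0$ found in~\cite{Vo}.
It also applies to every surface $S$ of general type with $\CH_0(S) = \ZZ$ and torsion-free cohomology, in particular to the Barlow surface~\cite[Corollary~2.2]{Vo}.
Thus a simply connected surface of general type with $p_g = 0$ satisfies Bloch's conjecture if and only if it is stably birational to a variety with a generically full exceptional collection.
\end{example}

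\subsection{Collections of maximal length}

The orthogonal to the collection~\eqref{eq:ey} can be controlled.

\begin{proposition}\label{proposition:complement}
Assume the diagonal of $X$ is generically split and $\bD(X) = \langle \cP, E_1, \dots, E_r \rangle$, where $E_1,\dots,E_r$ is an exceptional collection containing $\cO_X$.
Then there is a birational morphism $Y \to X \times \PP^N$ and a generically full exceptional collection in $\bD(Y)$ whose right orthogonal has a semiorthogonal decomposition with all components equivalent to $\cP$.
\end{proposition}
\begin{proof}
We call an admissible subcategory $\cB$ of a saturated category {\sf large} if $\cB^\perp$ has a semiorthogonal decomposition in which every component is equivalent to $\cP$ or to $\bD(\pt)$.
A large subcategory of a large subcategory is large.
Moreover, since mutations do not change components up to equivalence~\cite{BK}, we have the following rule:
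\begin{itemize}
\item[$(*)$] if $\cT = \langle \cA_1, \dots, \cA_l \rangle$ and $\cB_i$ is large in $\cA_i$ for each $i$, then $\langle \cB_1, \dots, \cB_l \rangle$ is large in $\cT$.
\end{itemize}
By assumption, $0$ and $\langle \cO_X \rangle$ are large in $\bD(X)$.
By the projective bundle formula, $0$ and $\langle \cO_{Z'} \rangle$ are large in $\bD(Z')$ for any tower $Z' \to X$, and the pullback of $\bD(Z')$ to any tower over $Z'$ is large.
We now follow the construction of $\cE_Y$ and show that it is large in $\bD(Y)$.

First, $\cE$ is large in $\cC$, because $\cE^\perp \cong \bD(X)$ by Corollary~\ref{corollary:cylinder}.

Next, $\cC$ is large in $\bD(Z)$.
Indeed, in the inductive step of Proposition~\ref{proposition:realization} we have, omitting pullbacks,
\begin{equation*}
\bD(Z) = \langle \bD(Z''), \bD(Z'') \otimes \cL, \dots, \bD(Z'') \otimes \cL^{\mathrm{rk}(\cV) - 1} \rangle.
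\end{equation*}
By induction $\cC'$ is large in the first component, $\langle \cL \rangle$ is large in the second, and $0$ is large in the others. So $(*)$ applies.
It follows that $\cE$ is large in $\bD(Z)$, and by $(*)$ the category $\cE_Y$ is large in $\langle \cT_0, \dots, \cT_N \rangle$.

It remains to show that $\langle \cT_0, \dots, \cT_N \rangle$ is large in $\bD(Y)$.
The blowup formula decomposes $\bD(Y)$ into the pullback of $\bD(Y_1)$ and copies of the categories $\bD(W_i)$.
Since the centers are disjoint, we may place these copies to the left of $\bD(Y_1)$ for $i \le m$ and to the right of it for $i > m$.
Then one of the copies is $j_{i*}q_i^*\bD(W_i) \otimes \cO_Y(D_i)$ in the first case and $j_{i*}q_i^*\bD(W_i)$ in the second.
The subcategories $\cN^\pm$ are large in $\bD(Z)$ and $W_i = Z \times \PP^m$, so $L_i(\cN^-)$, respectively $R_i(\cN^+)$, is large in this copy.
In all the other copies $0$ is large.
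Finally, the pullback of $\bD(X \times \PP^N)$ is large in $\bD(Y_1)$, since its orthogonal is made of copies of $\bD(X \times \PP^m)$.
By~\eqref{eq:ti} these subcategories together generate $\langle \cT_0, \dots, \cT_N \rangle$, and $(*)$ applies once more.

So $\cE_Y^\perp$ is decomposed into copies of $\cP$ and exceptional objects.
We mutate all the copies of $\cP$ to the left and add the exceptional objects to the collection.
\end{proof}

\begin{theorem}\label{theorem:barlow}
There is a variety $Y$ with a surjective morphism onto a surface of general type and a semiorthogonal decomposition
\begin{equation*}
\bD(Y) = \langle \cQ, E_1, \dots, E_n \rangle
\end{equation*}
such that $E_1,\dots,E_n$ is a generically full exceptional collection, all objects of $\cQ$ are supported on one fixed divisor, and the Grothendieck group and the Hochschild homology of $\cQ$ vanish.
In particular, the classes $[E_i]$ form a basis of $\KGr(Y)$, and $Y$ is not rationally connected.
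\end{theorem}
\begin{proof}
Let $X$ be the Barlow surface.
By~\cite{BBKS} it has an exceptional collection of eleven line bundles whose orthogonal $\cP$ has zero Grothendieck group and zero Hochschild homology.
After a twist we may assume that the collection contains $\cO_X$.
The diagonal of $X$ is generically split by Example~\ref{example:chow} and Lemma~\ref{lemma:split}(2), so Proposition~\ref{proposition:complement} applies.
Let $\cQ$ be the orthogonal to the resulting collection.
Its Grothendieck group and Hochschild homology vanish by additivity, and the claim about supports is Lemma~\ref{lemma:support}.
Since $Y$ maps onto $X$, it is not rationally connected.
\end{proof}

\begin{remark}
Our construction leaves two questions open.
The category $\cQ$ contains copies of the Barlow phantom, and we do not know whether another model of $Y$ has a full exceptional collection; such a model would disprove~\cite[Conjecture~1.10]{LZZ}.
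Also, the factor $\PP^N$ is essential in Section~\ref{section:blowup}, and we do not know whether a variety of positive dimension with a generically full exceptional collection has to be uniruled.
\end{remark}

\end{document}
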